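\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Heis}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\MCG}{\mathfrak{M}(\Sigma)}
\newcommand{\Br}{\mathbb{B}_n(\Sigma)}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\epsilon}

\title{Heisenberg homology from a single deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchet, Palmer and Shaukat computed the Borel--Moore homology of the space of $n$-point configurations in a surface with one boundary component, relative to a boundary arc and with coefficients in any representation of the discrete Heisenberg group. From it they obtained a twisted representation of the mapping class group. We give a shorter proof of this theorem. The usual chain of compressions and excisions is replaced by one explicit homotopy, which pushes a configuration towards a system of arcs and stops early if two of its points are about to collide.
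\end{abstract}

\section*{Introduction}

Lawrence \cite{Law} let the braid groups act on the twisted homology of configuration spaces of a punctured disc. The case of two points gives the representation that Bigelow \cite{Big01} and Krammer \cite{Kra} proved to be faithful. Blanchet, Palmer and Shaukat \cite{BPS} found a counterpart in positive genus, in which the local systems come from the discrete Heisenberg group $\Heis$. Their construction underlies homological models for quantum representations \cite{DM} and for TQFTs \cite{And}. It rests on a calculation of twisted Borel--Moore homology, and the purpose of this note is to simplify that calculation.

\begin{notation}
Throughout, $\Sigma$ is a compact, connected, oriented surface of genus $g\geq 1$ with one boundary component, $\MCG$ is its mapping class group relative to the boundary, and $\partial^-\Sigma\subset\partial\Sigma$ is a closed arc. We fix $n\geq 2$ and write $\cC_n(Y)$ for the space of unordered configurations of $n$ points in $Y$. We put $\cC=\cC_n(\Sigma)$, and let $\cC^-\subset\cC$ consist of the configurations that meet $\partial^-\Sigma$.
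\end{notation}

\paragraph{The twisted representations.}
A representation $\rho\colon\Heis\to GL(V)$ determines a local system on $\cC$, as recalled in \S\ref{s:system}. For $\tau\in\Aut(\Heis)$, let ${}_\tau V$ be the representation $\rho\circ\tau$. The result that we reprove is \cite[Theorem A]{BPS}.

\begin{atheorem}[Theorems \ref{thm:basis} and \ref{thm:action}]\label{thm:A}
Let $R$ and $S$ be unital rings and let $V$ be a representation of $\Heis$ in $(R,S)$-bimodules.

\textup{(a)} The bimodule $H_q^{BM}(\cC,\cC^-;V)$ vanishes for $q\neq n$, and for $q=n$ it is a direct sum of $\binom{2g+n-1}{n}$ copies of $V$. The same holds for the compactly supported cohomology $H^q_c(\cC,\cC^-;V)$.

\textup{(b)} Every $f\in\MCG$ induces an automorphism $f_\Heis$ of $\Heis$ and, for each $\tau\in\Aut(\Heis)$, an isomorphism of bimodules
\begin{equation}\label{eq:action}
\cC_n(f)_*\colon H_n^{BM}(\cC,\cC^-;{}_{\tau\circ f_\Heis}V)\longrightarrow H_n^{BM}(\cC,\cC^-;{}_\tau V).
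\end{equation}
These isomorphisms form a twisted representation of $\MCG$, natural in $V$.
\end{atheorem}

\paragraph{A cell decomposition.}
We deduce part (a) from a statement about spaces, in which no coefficients appear. Give $\Sigma$ the flat metric of \S\ref{ss:model}. Let $B_\eps\subset\cC$ consist of the configurations that meet $\partial^-\Sigma$ or have two points at distance at most $\eps$.

\begin{atheorem}[Proposition \ref{prop:deformation} and Lemma \ref{lem:cells}]\label{thm:B}
For $0<\eps<1/n$, the pair $(\cC,B_\eps)$ is homotopy equivalent to a pair $(X_\eps,B_\eps)$, where $X_\eps$ is obtained from $B_\eps$ by attaching $\binom{2g+n-1}{n}$ cells, all of dimension $n$.
\end{atheorem}

The surface can be flattened onto the union of $\partial^-\Sigma$ and $2g$ arcs, but points may collide at the last instant of this flattening. A configuration to which this would happen enters $B_\eps$ beforehand, so we simply stop moving it. The stopping time is the explicit continuous function \eqref{eq:homotopy}.

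\paragraph{Earlier proofs.}
With constant coefficients one may allow collisions and work relative to the diagonal, as Moriyama does \cite{Mor}. A general local system does not extend over the diagonal, and the standard remedy is Bigelow's compression trick \cite{Big04}; see also \cite{Mar,AP} and the general criterion in \cite[\S 2]{PS}. One compresses the surface to a thin neighbourhood of a graph, excises the configurations that would collide, and retracts the remaining ones. In \cite{BPS} this takes three homotopy equivalences and two excisions, which are lifted to chain complexes of covering spaces so as to treat cohomology too. Blanchet \cite[\S\S 2--3]{Bla} reaches the graph with two homotopy equivalences and one excision, and then uses a Borel--Moore cellular chain complex for configurations on the graph.

From these proofs we keep the distance-decreasing flattening and the basis of simplices on arcs. What is new is the stopping time. It leaves one homotopy equivalence, removes the excision steps and the covering spaces, and handles homology and cohomology together. Running a deformation for a variable time is of course a familiar device; in this subject, Andreev \cite{And} uses a homotopy governed by the least height of a configuration to show that the relative groups of a disc vanish. Our rectangular model for $\Sigma$ is of the kind used by Bianchi \cite{Bia}.

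\paragraph{Outline.}
The local systems are set up in \S\ref{s:system}. In \S\ref{s:homology} we prove Theorem \ref{thm:B} and Theorem \ref{thm:A}(a), and in \S\ref{s:action} we prove Theorem \ref{thm:A}(b). The short arguments of \S\ref{s:system} and \S\ref{s:action} are essentially those of \cite{BPS}, and are given in full to keep the proof self-contained. Apart from textbook topology, the only result that we quote is the presentation of the surface braid group, which plays no part in \S\ref{s:homology}.

\section{The Heisenberg local systems}\label{s:system}

The Heisenberg group is the set $\Heis=\Z\times H_1(\Sigma;\Z)$ with the product
\[
(k,x)(l,y)=(k+l+x.y,\;x+y),
\]
where $x.y$ is the intersection number. Choose a base configuration in $\partial\Sigma$ and put $\Br=\pi_1(\cC)$. We use the presentation of Bellingeri and Godelle \cite{Bel,BG}, with the conventions of \cite[\S 1]{BPS}. The generators are the half twists $\sigma_1,\dots,\sigma_{n-1}$, supported in a collar of $\partial\Sigma$, and braids $\alpha_r,\beta_r$ for $1\leq r\leq g$. The latter move the first point along loops whose classes $a_r,b_r$ form a symplectic basis of $H_1(\Sigma;\Z)$. With $\zeta,\eta$ each standing for either of the letters $\alpha,\beta$, the relations are
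\begin{align}
&[\sigma_i,\sigma_j]=1\quad(|i-j|\geq2), \qquad \sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\label{r1}\\
&[\zeta_r,\sigma_i]=1\quad(i>1), \qquad [\zeta_r,\sigma_1\zeta_r\sigma_1]=1,\label{r2}\\
&[\zeta_r,\sigma_1^{-1}\eta_s\sigma_1]=1\quad(r<s), \qquad \sigma_1\beta_r\sigma_1\alpha_r\sigma_1=\alpha_r\sigma_1\beta_r.\label{r3}
\end{align}

\begin{proposition}\label{prop:phi}
The assignments $\sigma_i\mapsto(1,0)$, $\alpha_r\mapsto(0,a_r)$, $\beta_r\mapsto(0,b_r)$ define a surjection $\phi\colon\Br\to\Heis$. Its kernel is normally generated by the commutators $[\sigma_1,x]$, $x\in\Br$.
\end{proposition}

\begin{proof}
Let $G$ be the quotient of $\Br$ obtained by making $\sigma_1$ central. In $G$, the relations \eqref{r1} amount to $\sigma_i=\sigma_1$ for all $i$, and \eqref{r2} is then automatic. The relations \eqref{r3} say that $\zeta_r$ and $\eta_s$ commute for $r\neq s$, and that $\alpha_r\beta_r=\sigma_1^2\beta_r\alpha_r$. The proposed images satisfy these relations, so we have a homomorphism $G\to\Heis$. The same relations bring every element of $G$ into the form $\sigma_1^k\prod_r\alpha_r^{p_r}\beta_r^{q_r}$, whose image is $\bigl(k+\sum_r p_rq_r,\ \sum_r(p_ra_r+q_rb_r)\bigr)$. Each element of $\Heis$ arises from exactly one choice of exponents, so $G\to\Heis$ is bijective.
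\end{proof}

Through $\phi$, a left or right representation $V$ of $\Heis$ in $(R,S)$-bimodules gives a local system of bimodules on $\cC$. We denote it by $V$ as well; its fibre at the base configuration is $V$.

\section{Heisenberg homology}\label{s:homology}

In this section $V$ may be any local system of $(R,S)$-bimodules on $\cC$. As in \cite{BPS}, the groups to be computed are
\begin{equation}\label{eq:limits}
\begin{aligned}
H_q^{BM}(\cC,\cC^-;V)&=\varprojlim_T\, H_q\bigl(\cC,\cC^-\cup(\cC\setminus T);V\bigr),\\
H^q_c(\cC,\cC^-;V)&=\varinjlim_T\, H^q\bigl(\cC,\cC^-\cup(\cC\setminus T);V\bigr),
\end{aligned}
\end{equation}
where $T$ ranges over the compact subsets of $\cC$.

Choose disjoint, properly embedded arcs $\gamma_1,\dots,\gamma_{2g}$ that end in the interior of $\partial^-\Sigma$ and cut $\Sigma$ into a disc. For example, take the extended cores of the handles, as in \cite[\S 2]{BPS}. Parametrise each arc by $[0,1]$ and let $\Gamma$ be their union. Let $\cK$ be the set of tuples $k=(k_1,\dots,k_{2g})$ of non-negative integers with sum $n$, so that $|\cK|=\binom{2g+n-1}{n}$. Then $\cC_n(\Gamma)$ is the disjoint union of the spaces $E_k$, $k\in\cK$, of configurations with $k_i$ points on $\gamma_i$. Listing the parameters of the points in increasing order on each arc identifies $E_k$ with a convex subset of $\mathbb R^n$, and orients it. We trivialise $V$ over $E_k$ by choosing a path from the base configuration to $E_k$.

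\begin{theorem}[Theorem \ref{thm:A}(a)]\label{thm:basis}
Both groups in \eqref{eq:limits} vanish for $q\neq n$. For $q=n$, both are isomorphic to $\bigoplus_{k\in\cK}V$ as bimodules, naturally in $V$. When $V=\Z[\Heis]$, the fundamental classes of the $E_k$ form a basis of the right $\Z[\Heis]$-module $H_n^{BM}(\cC,\cC^-;V)$.
\end{theorem}

The proof is given in \S\ref{ss:cells}, after we have established Theorem \ref{thm:B}.

\subsection{A model for the surface}\label{ss:model}

Identify the disc obtained by cutting along $\Gamma$ with the rectangle $Q=[0,8g+1]\times[0,1]$. We do this so that the top side is the closure of $\partial\Sigma\setminus\partial^-\Sigma$, and the $4g$ copies of the arcs are the intervals
\[
I_j=[2j-1,2j]\times\{0\},\qquad 1\leq j\leq 4g,
\]
each traversed at unit speed. Thus $\Sigma$ is $Q$ with the $I_j$ glued isometrically in pairs. The arc $\partial^-\Sigma$ is made of the two vertical sides and the closure of the unglued part of the bottom side.

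Let $d(p,q)$ be the infimum of the lengths of paths from $p$ to $q$ in $\Sigma$ that consist of finitely many straight segments of $Q$. This is the usual flat metric on a glued polygon, and it induces the topology of $\Sigma$. The maps
\[
s_t(x,y)=(x,ty),\qquad 0\leq t\leq1,
\]
fix the bottom side of $Q$, so they descend to a homotopy of maps $\Sigma\to\Sigma$ with $s_1=\mathrm{id}$.

\begin{lemma}\label{lem:model}
\textup{(i)} Each $s_t$ fixes $\Gamma$ pointwise and maps $\partial^-\Sigma$ into itself. It is injective for $t>0$, and $s_0(\Sigma)\subset\Gamma\cup\partial^-\Sigma$.

\textup{(ii)} We have $d(s_tp,s_tq)\leq d(p,q)$ and $d(s_tp,s_0p)\leq t$ for all $p,q\in\Sigma$.

\textup{(iii)} The distance between two points of the same arc $\gamma_i$ is the difference of their parameters. Points of different arcs are at distance at least $1$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) are read off from the formula, since $s_t$ does not lengthen segments. For (iii), a path between points of $\Gamma$ breaks up into paths in $Q$ with their ends on the $I_j$. Distinct $I_j$ are at distance at least $1$ in $Q$. Hence, if the total length is less than $1$, each piece begins and ends on the same $I_j$. The two points then lie on one arc, and the length is at least the difference of their parameters. This difference is at most $1$ and is attained by travelling along the arc.
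\end{proof}

\subsection{The deformation}

For an unordered $n$-tuple $c=\{p_1,\dots,p_n\}$ in $\Sigma$, with repetitions allowed, put
\[
\mu(c)=\min_{i\neq j}d(p_i,p_j),\qquad s_tc=\{s_tp_1,\dots,s_tp_n\}.
\]
The tuple $c$ is a configuration exactly when $\mu(c)>0$. Lemma \ref{lem:model}(ii) and the triangle inequality give
\begin{equation}\label{eq:mu}
\mu(s_tc)\leq\mu(c)\qquad\text{and}\qquad\mu(s_tc)\leq\mu(s_0c)+2t.
\end{equation}
For $0<\eps<1/n$, consider the closed subspaces
\[
B_\eps=\cC^-\cup\{c\in\cC\mid\mu(c)\leq\eps\},\qquad X_\eps=B_\eps\cup\cC_n(\Gamma).
\]

\begin{proposition}\label{prop:deformation}
The inclusion $(X_\eps,B_\eps)\subset(\cC,B_\eps)$ is a homotopy equivalence of pairs.
\end{proposition}

\begin{proof}
For $c\in\cC$ and $0\leq t\leq1$, define
\begin{equation}\label{eq:homotopy}
\theta(c)=\tfrac12\max\{0,\ \eps-\mu(s_0c)\},\qquad h_t(c)=s_{\max\{t,\theta(c)\}}\,c.
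\end{equation}
These expressions are continuous in $(t,c)$, and $h_1(c)=c$. We check that $h_t(c)\in\cC$ and $h_0(c)\in X_\eps$.
\begin{itemize}
\item If $\theta(c)>0$, then $h_t(c)$ is the image of $c$ under an injective map, so it is a configuration. By \eqref{eq:mu}, $\mu(h_0(c))\leq\mu(s_0c)+2\theta(c)=\eps$. Hence $h_0(c)\in B_\eps$.
\item If $\theta(c)=0$, then $\mu(s_0c)\geq\eps$, so $h_t(c)=s_tc$ is a configuration even for $t=0$. Since $h_0(c)$ lies in $\Gamma\cup\partial^-\Sigma$, it belongs to $\cC^-$ or to $\cC_n(\Gamma)$.
\end{itemize}
By Lemma \ref{lem:model}(i) and \eqref{eq:mu}, every $h_t$ maps $B_\eps$ into itself and fixes $\cC_n(\Gamma)$ pointwise. So $h_t$ is a homotopy of self-maps of each of the two pairs, and $h_0$ is a homotopy inverse of the inclusion.
\end{proof}

\subsection{The cells}\label{ss:cells}

Let $\Delta^m=\{0\leq t_1\leq\dots\leq t_m\leq1\}$. For $k\in\cK$, the product $D_k=\prod_i\Delta^{k_i}$ is a closed $n$-ball. Define an embedding $\chi_k^\eps\colon D_k\to E_k$ by letting the factor $\Delta^m$, with $m=k_i$, place $m$ points on $\gamma_i$ at the parameters
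\[
x_j=\bigl(1-(m-1)\eps\bigr)t_j+(j-1)\eps,\qquad 1\leq j\leq m.
\]

\begin{lemma}\label{lem:cells}
The space $X_\eps$ is obtained from $B_\eps$ by attaching one $n$-cell for each $k\in\cK$, with characteristic map $\chi_k^\eps$.
\end{lemma}

\begin{proof}
The image of $\chi_k^\eps$ is given, on each arc, by the inequalities
\[
0\leq x_1,\qquad x_j+\eps\leq x_{j+1},\qquad x_m\leq1.
\]
By Lemma \ref{lem:model}(iii), the rest of $E_k$ lies in $B_\eps$. Moreover, a point of the image lies in $B_\eps$ exactly when one of these inequalities is an equality, that is, when it comes from $\partial D_k$. Thus $X_\eps$ is the union of the closed set $B_\eps$ and finitely many disjoint compact balls, each meeting $B_\eps$ precisely in its boundary sphere.
\end{proof}

This proves Theorem \ref{thm:B}.

\begin{proof}[Proof of Theorem \ref{thm:basis}]
When a space is obtained from a subspace by attaching finitely many $n$-cells, the characteristic maps identify the homology and cohomology of the pair, in any local system, with the direct sum of those of the cells relative to their boundaries \cite[Chapter VI]{Whi}. By Proposition \ref{prop:deformation} and Lemma \ref{lem:cells}, the maps $\chi_k^\eps$ therefore induce isomorphisms
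\begin{equation}\label{eq:iso}
\bigoplus_{k\in\cK}H_q(D_k,\partial D_k;V)\xrightarrow{\ \cong\ }H_q(\cC,B_\eps;V),
\qquad
H^q(\cC,B_\eps;V)\xrightarrow{\ \cong\ }\bigoplus_{k\in\cK}H^q(D_k,\partial D_k;V).
\end{equation}
The coefficients on $D_k$ are constant, by our trivialisation over $E_k$. So each summand is $V$ for $q=n$ and zero otherwise.

For $\eps'<\eps$, the maps $\chi_k^\delta$ with $\eps'\leq\delta\leq\eps$ form a homotopy of maps of pairs $(D_k,\partial D_k)\to(E_k,E_k\cap B_\eps)$. Hence the maps induced by $B_{\eps'}\subset B_\eps$ become the identity under \eqref{eq:iso}, and both systems of groups are constant in $\eps$.

These systems compute the limits \eqref{eq:limits}. Indeed, $T_\eps=\{\mu\geq\eps\}$ is compact and $\cC^-\cup(\cC\setminus T_\eps)\subset B_\eps$. Conversely, $\mu$ has a positive lower bound on any compact $T\subset\cC$, so $B_\eps\subset\cC^-\cup(\cC\setminus T)$ for small $\eps$.

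The isomorphisms \eqref{eq:iso} are induced by maps of spaces, so they respect the bimodule structures and are natural in $V$. Finally, the compatible family of classes of the $\chi_k^\eps$ is the Borel--Moore fundamental class of $E_k$, which gives the stated basis.
\end{proof}

\section{The twisted action of mapping classes}\label{s:action}

A diffeomorphism $f$ of $\Sigma$ that fixes the boundary pointwise induces a homeomorphism $\cC_n(f)$ of $(\cC,\cC^-)$ fixing the base configuration. The resulting automorphism $f_*$ of $\Br$ depends only on the class of $f$ in $\MCG$.

\begin{proposition}\label{prop:fH}
There is a unique homomorphism $\MCG\to\Aut(\Heis)$, $f\mapsto f_\Heis$, such that $\phi\circ f_*=f_\Heis\circ\phi$.
\end{proposition}

\begin{proof}
Choose a representative of $f$ that is the identity on a collar supporting $\sigma_1$. Then $f_*$ and its inverse fix $\sigma_1$, so they preserve $\ker\phi$ by Proposition \ref{prop:phi}. Hence $f_*$ descends to an automorphism of $\Heis$. Uniqueness and multiplicativity follow from the surjectivity of $\phi$.
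\end{proof}

Consider the groupoid whose objects are the automorphisms $\tau$ of $\Heis$, with a morphism $f\colon\tau\circ f_\Heis\to\tau$ for each $f\in\MCG$, and with composition given by the product in $\MCG$. As in \cite{BPS}, a \emph{twisted representation} of $\MCG$ means a functor on this groupoid.

\begin{theorem}[Theorem \ref{thm:A}(b)]\label{thm:action}
Let $\rho\colon\Heis\to GL(V)$ be a left representation in $(R,S)$-bimodules. There is a functor from this groupoid to $(R,S)$-bimodules, natural in $V$, that sends $\tau$ to $H_n^{BM}(\cC,\cC^-;{}_\tau V)$ and sends $f$ to the map \eqref{eq:action} induced by $\cC_n(f)$.
\end{theorem}

\begin{proof}
The pullback of ${}_\tau V$ along $\cC_n(f)$ has monodromy $\rho\circ\tau\circ\phi\circ f_*=\rho\circ\tau\circ f_\Heis\circ\phi$. So $\cC_n(f)$ is covered by a unique isomorphism of local systems ${}_{\tau\circ f_\Heis}V\to{}_\tau V$ that is the identity on the fibre over the base configuration. By uniqueness, these isomorphisms are compatible with composition and with morphisms of representations. Since $\cC_n(f)$ preserves $\cC^-$ and permutes the compact subsets of $\cC$, they induce isomorphisms \eqref{eq:action} with the same compatibilities.

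It remains to check invariance under an isotopy $f_t$ relative to $\partial\Sigma$. Given a compact set $T\subset\cC$, the set $T'=\bigcup_t\cC_n(f_t)^{-1}(T)$ is compact, and $\cC_n(f_t)$ is a based homotopy of maps of pairs
\[
\bigl(\cC,\cC^-\cup(\cC\setminus T')\bigr)\longrightarrow\bigl(\cC,\cC^-\cup(\cC\setminus T)\bigr).
\]
Hence $\cC_n(f_0)_*$ and $\cC_n(f_1)_*$ have the same component at every $T$ in the inverse limit \eqref{eq:limits}, and so they are equal.
\end{proof}

\end{document}
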